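\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CF}{\mathcal{F}}

\begin{document}

\title[Instability of subsonic boundary layers]{A short proof of Tollmien--Schlichting instability for subsonic boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zhang showed that a class of concave boundary layers is spectrally unstable for the compressible Navier--Stokes equations when the Reynolds number is large and the Mach number is below $1/\sqrt3$. We give a short, self-contained proof of their theorem, which works for every Mach number below $1$ and does not use concavity. Written in terms of the normal stress and the good unknown of Prandtl theory, the linearized system becomes a small perturbation of a triangular pair of coercive scalar equations. One Neumann series and Rouch\'e's theorem then produce the growing mode.
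\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A laminar boundary layer that is stable in an ideal fluid can be destabilized by a small viscosity. The growing disturbances, known as Tollmien--Schlichting (T-S) waves, were predicted by Heisenberg, Tollmien, Schlichting and Lin, cf. \cite{DR}. For incompressible flow they were constructed rigorously by Grenier, Guo and Nguyen \cite{GGN}.

For compressible flow, the first construction is due to Yang and Zhang \cite{YZ}. It passes through a compressible analogue of the Orr--Sommerfeld equation and an iteration between two approximations of the linearized system. The purpose of this paper is to show that both can be avoided.

\subsection{Problem and main result}
Consider the 2D isentropic Navier--Stokes equations in $\mathbb T\times\mathbb R_+$ with pressure law $P$, viscosity coefficients $\vep$ and $\lambda\vep$, where $0<\vep\ll1$ and $\lambda\ge0$, and the no-slip condition at $y=0$. Let $Y=y/\sqrt\vep$, and let a prime denote $\pa_Y$ on functions of $Y$. Under the force $(-U'',0)$, the shear flow with density $1$ and velocity $(U(Y),0)$ is steady. With the Mach number $m=P'(1)^{-1/2}$, the linearized system for $\rho$ and $\vec u=(u,v)$ is
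\begin{equation}\label{lin}
\left\{\begin{aligned}
&\pa_t\rho+U\pa_x\rho+\nabla\cdot\vec u=0,\\
&\pa_t\vec u+U\pa_x\vec u+m^{-2}\nabla\rho+(v\pa_yU+\rho U'')\vec e_1-\vep\Delta\vec u-\lambda\vep\nabla(\nabla\cdot\vec u)=0,\\
&\vec u|_{y=0}=0.
\end{aligned}\right.
\end{equation}
Set $\nu=\sqrt\vep$. A normal mode
\begin{equation}\label{mode}
e^{i\alpha(x-ct)/\sqrt\vep}\,(\rho,u,v)(Y)
\end{equation}
solves \eqref{lin} if its profile satisfies $u(0)=v(0)=0$ and
\begin{equation}\label{sys}
\left\{\begin{aligned}
&i\alpha(U-c)\rho+D=0,\qquad D:=i\alpha u+v',\\
&\nu(u''-\alpha^2u)+i\lambda\alpha\nu D-i\alpha(U-c)u-(i\alpha m^{-2}+\nu U'')\rho-U'v=0,\\
&\nu(v''-\alpha^2v)+\lambda\nu D'-i\alpha(U-c)v-m^{-2}\rho'=0.
\end{aligned}\right.
\end{equation}

We make the following assumptions on the profile.
\begin{itemize}
\item $U\in C^3([0,\infty))$, and
\begin{equation}\label{H1}
U(0)=0,\qquad U'(0)=1,\qquad \lim_{Y\to\infty}U(Y)=1.
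\end{equation}
\item For some positive constants $s_0,s_1,s_2,\sigma$ and all $Y\ge0$,
\begin{equation}\label{H2}
s_1e^{-s_0Y}\le U'\le s_2e^{-s_0Y},\qquad |U''|+|U'''|\le\sigma U'.
\end{equation}
\end{itemize}

\begin{theorem}\label{main}
There is an absolute constant $K_0>1$ with the following property. Let $m\in(0,1)$, $\lambda\ge0$ and $K\ge K_0$, and let $U$ satisfy \eqref{H1}--\eqref{H2}. For all sufficiently small $\vep>0$ and $\alpha=K\vep^{1/8}$, there exists $c=c_\vep\in\mathbb C$ with
\begin{equation}\label{rate}
\tfrac15(1-m^2)^{1/4}\vep^{1/4}\le\alpha\im c_\vep\le\tfrac54(1-m^2)^{1/4}\vep^{1/4},
\end{equation}
such that \eqref{sys} has a nonzero solution
\[
(\rho,u,v)\in H^1(\mathbb R_+)\times\big(H^2(\mathbb R_+)\cap H^1_0(\mathbb R_+)\big)^2.
\]
In particular, \eqref{mode} is a growing solution of \eqref{lin}. The smallness condition on $\vep$ is uniform for $K$ in bounded subsets of $[K_0,\infty)$.
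\end{theorem}

\begin{remark}\quad
\begin{itemize}
\item[(a)] Theorem \ref{main} contains \cite[Theorem 1.1]{YZ}. The hypotheses there include \eqref{H1}, the first part of \eqref{H2}, and the bounds $|U''|\le\sigma_2U'$ and $|U'''|\le\sigma_2|U''|$, which give the second part. Their remaining hypotheses, among them a strong concavity condition and $m<1/\sqrt3$, are not needed. As in \cite{YZ}, $K$ is fixed before $\vep$ is taken small.
\item[(b)] By the uniformity in $K$, for every small $\vep$ one can choose $K\in[K_0,K_0+1]$ so that $\alpha/\sqrt\vep=K\vep^{-3/8}$ is a frequency of $\mathbb T$.
\end{itemize}
\end{remark}

\subsection{Relevant literature}
In the incompressible case, \cite{GGN} solves the Orr--Sommerfeld equation by alternating between the Rayleigh and Airy equations. We refer to \cite{CWZ} for waves near the neutral curve and to \cite{BDG} for a study of the dispersion relation.

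The works closest to ours are \cite{YZ} and \cite{MWWZ}. The quasi-compressible--Stokes iteration of Yang and Zhang \cite{YZ} rests on weighted energy estimates, which is where concavity and the bound $m<1/\sqrt3$ enter. Masmoudi, Wang, Wu and Zhang \cite{MWWZ} reached all $m<1$ without concavity. They also iterate between two approximate systems, and they solve one of these by a further Airy--Airy--Rayleigh iteration based on a Langer transform. Their theorem requires four derivatives of $U$, but it includes the Blasius profile and spatially growing modes, which we do not treat. Thus the range $m<1$ is already known, and the contribution of this paper is the proof.

Several of our ingredients are borrowed. The unknown $u'-(U''/U')u$ and its cancellation property come from the work of Alexandre, Wang, Xu and Yang \cite{AWXY} and of Masmoudi and Wong \cite{MW} on the Prandtl equation. The normal stress plays the part of the effective viscous flux, cf. \cite{Hoff}. The modified stream function is that of \cite{YZ}, and elliptic equations for the density appear in both \cite{YZ} and \cite{MWWZ}. The coupling of a viscous sublayer to an outer pressure field, and the limiting dispersion relation, belong to the formal triple-deck theory of T-S waves, see Smith \cite{S79,S89}. Finally, locating the eigenvalue by Rouch\'e's theorem in a small disk follows \cite{YZ}, where it is credited to \cite{DDGM,DG}.

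\subsection{Strategy of proof}
Let $\delta=(\nu/\alpha)^{1/3}$ be the thickness of the viscous sublayer, and let $z\approx c/\delta$ be the rescaled wave speed. The proof has three steps.

\underline{Step 1. Change of unknowns.} We use $G=u'-(U''/U')u$ and the normal stress $q$. The first choice cancels the stretching term $U'v$ exactly. The second absorbs all the second derivatives in the normal momentum equation, so no regularity is lost on the density. Up to small terms, the result is
\begin{align*}
i\delta^3G''+(U-\delta z)G&=0,& i\delta^3G'(0)&=-q(0),\\
-q''+\alpha^2(1-m^2)q&=2\alpha^2U'\textstyle\int_0^Yu,& q'(0)&=0.
\end{align*}
Both operators on the left are coercive when $\im z>0$ and $m<1$. The no-slip condition is built into the formulas that recover $u$ and $v$.

\underline{Step 2. Solution with prescribed wall pressure.} The first equation depends on $q$ only through the number $q(0)$. Replacing this number by $\delta$ makes the system triangular. Its solution is close to an explicit Airy profile, and the small terms are restored by a Neumann series.

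\underline{Step 3. Matching of the wall pressure.} It remains to choose $z$ so that the computed wall pressure equals the prescribed one. As $\vep\to0$, this scalar equation converges to an explicit equation, which has a root with $\im z>0$ when $K$ is large.

Section \ref{s2} carries out the change of unknowns. The approximate mode is constructed in Section \ref{s3} and corrected in Section \ref{s4}, and Theorem \ref{main} is proved in Section \ref{s5}. The Appendix states the classical facts on the Airy function that we use and derives one expansion from them. Apart from these facts, we rely only on textbook results such as the Lax--Milgram lemma and Rouch\'e's theorem.

\medskip
{\bf Notations:} Function spaces, and integrals without limits, are over $\mathbb R_+$. Complex powers take their principal values. We fix $K_1\ge1$ and a bounded open set $\Omega$ whose closure lies in $\{\im z>0\}$, and we take $1\le K\le K_1$, $z\in\Omega$ and $\vep$ small. Unless stated otherwise, the constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $U,m,\lambda,K_1$ and $\Omega$.

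\section{Reformulation of the linearized system}\label{s2}

For $\alpha=K\vep^{1/8}$, define
\begin{equation}\label{par}
\delta=\Big(\frac\nu\alpha\Big)^{1/3}=K^{-1/3}\vep^{1/8},\qquad
\beta=\alpha\sqrt{1-m^2},\qquad
k=\frac{\alpha^2}{\beta\delta}=\frac{K^{4/3}}{\sqrt{1-m^2}}.
\end{equation}
Then $\alpha\approx\beta\approx\delta$ and $\alpha\nu\approx\delta^5$. We parametrize the wave speed by $z\in\Omega$ through
\begin{equation}\label{cz}
c=\delta z-i\alpha\nu,\qquad W=U-c,\qquad V=U-\delta z=W-i\alpha\nu.
\end{equation}
Set $b=U''/U'$. By \eqref{H1}--\eqref{H2}, the functions $b$ and $b'$ are bounded, and
\[
U\approx\min\{Y,1\},\qquad |U-Y|\lesssim Y^2,\qquad 0<1-U\lesssim e^{-s_0Y}.
\]

\subsection{New unknowns}
Given $\Xi=(G,q)\in H^1\times H^1$, we define
\begin{equation}\label{def}
\begin{aligned}
u&=\CS G:=U'\int_0^Y\frac{G}{U'},&\qquad
p&=\frac{q-i\alpha\nu u}{1+i(1+\lambda)\alpha\nu m^2W},\\
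\phi&=\int_0^Y(u+m^2Wp),&
F&=\big(1+i\lambda\alpha\nu m^2W-i\delta^3m^2U''\big)p.
\end{aligned}
\end{equation}
These functions are linear in $\Xi$. The kernel $U'(Y)/U'(\tilde Y)$ of $\CS$ is $O(e^{-s_0(Y-\tilde Y)})$, and $u'=G+bu$. Young's convolution inequality therefore gives
\begin{equation}\label{S}
\|u\|_{H^1}+\|u''-G'\|_{L^2}\lesssim\|G\|_{L^2}.
\end{equation}
Hence $u\in H^2\cap H^1_0$ and $p,F\in H^1$, while $\phi'\in H^1$ and $\phi$ grows at most like $\sqrt Y$.

\begin{lemma}\label{first}
Suppose that
\begin{align}
-i\delta^3u''-Vu+U'\phi&=F,\label{tang}\\
q'+\alpha^2V\phi&=0.\label{norm}
\end{align}
Then $(\rho,u,v)=(m^2p,u,-i\alpha\phi)$ belongs to $H^1\times(H^2\cap H^1_0)^2$ and solves \eqref{sys}.
\end{lemma}

\begin{proof}
Since $|V|\ge\delta\im z>0$ and $q'\in L^2$, equation \eqref{norm} gives $\phi\in L^2$. Thus $v\in H^2\cap H^1_0$. The definition of $\phi$ gives $D=-i\alpha m^2Wp$, which is the first equation of \eqref{sys}. The second is \eqref{tang} multiplied by $i\alpha$, because $\alpha\delta^3=\nu$ and $i\alpha V=i\alpha W+\nu\alpha^2$. Finally, the definition of $p$ reads
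\[
q=p+i\alpha\nu u-(1+\lambda)\nu D=p-\nu v'-\lambda\nu D.
\]
So the left side of the third equation equals $-q'-i\alpha Vv=-(q'+\alpha^2V\phi)=0$.
\end{proof}

\subsection{The coupled system}
We now replace \eqref{tang}--\eqref{norm} by two second order equations. For the first, define for $\chi\in H^1$
\begin{align*}
a(G,\chi)&=\int\big(VG\bar\chi-i\delta^3G'\bar\chi'\big),\\
R(\Xi,\chi)&=i\delta^3\int\big((u''-G')\bar\chi'+bu''\bar\chi\big)+\int\big(bF-F'+m^2U'Wp\big)\bar\chi.
\end{align*}
For the second, define $\CM G=2U'\int_0^Y\CS G$ and $f(\Xi)=f_1+f_2$, where
\begin{align*}
f_1&=2m^2U'\int_0^YWp+m^2(U^2-1)p,\\
f_2&=-i\delta^3u''+(q-F)+m^2(p-q)+m^2(VW-U^2)p.
\end{align*}
The functions $\CM G$, $f_1$ and $f_2$ are in $L^2$. For $h\in L^2$, let $\CN h\in H^2$ be the unique solution of
\[
-(\CN h)''+\beta^2\CN h=\alpha^2h,\qquad (\CN h)'(0)=0.
\]
Integrating this equation against $e^{-\beta Y}$ gives
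\begin{equation}\label{trace}
(\CN h)(0)=\delta k\int e^{-\beta Y}h.
\end{equation}
The system that we shall solve is
\begin{align}
a(G,\chi)&=-\delta\bar\chi(0)+R(\Xi,\chi)\quad\text{for all }\chi\in H^1,\label{S1}\\
q&=\CN\big(\CM G+f(\Xi)\big).\label{S2}
\end{align}

\begin{proposition}\label{reduce}
If $\Xi\in H^1\times H^1$ solves \eqref{S1}--\eqref{S2} and $F(0)=\delta$, then $(m^2p,u,-i\alpha\phi)$ is a nonzero solution of \eqref{sys} in $H^1\times(H^2\cap H^1_0)^2$.
\end{proposition}

\begin{proof}
Let $\Phi=U'\phi-Vu-F\in H^1$. Then $\Phi(0)=-F(0)$, and the two terms $\pm U'u$ cancel in
\[
\Phi'-b\Phi=U'\phi'-U'u-VG-F'+bF=-VG+bF-F'+m^2U'Wp.
\]
An integration by parts now shows that, for every $\chi\in H^1$,
\[
\int(-i\delta^3u''+\Phi)(\bar\chi'+b\bar\chi)=a(G,\chi)+F(0)\bar\chi(0)-R(\Xi,\chi)=0.
\]
Every $\psi\in C_c^\infty(0,\infty)$ has the form $\chi'+b\chi$, with $\chi=-\frac1{U'}\int_Y^\infty U'\psi\in H^1$. Hence $-i\delta^3u''+\Phi=0$, which is \eqref{tang}.

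Using \eqref{tang} to eliminate $Vu$, we obtain
\[
(V\phi)'=U'\phi+Vu+m^2VWp=2U'\phi-i\delta^3u''-F+m^2VWp.
\]
By the definitions of $\CM$ and $f$, this says that $\CM G+f(\Xi)=(V\phi)'+(1-m^2)q$. So \eqref{S2} becomes $(q'+\alpha^2V\phi)'=0$ with $q'(0)=0$. Since $\phi(0)=0$, equation \eqref{norm} follows, and Lemma \ref{first} applies. The solution is nonzero because $F(0)\ne0$ forces $p\not\equiv0$.
\end{proof}

\section{Approximate growing mode}\label{s3}

In this section we drop $R$ and $f$ from \eqref{S1}--\eqref{S2} and replace $U$ by $Y$ in the form $a$.

\subsection{Sublayer profile}
Let $\omega=e^{i\pi/6}$. For $\im z>0$ and $\eta\ge0$, set
\begin{equation}\label{g}
g(\eta)=\frac{\omega^2\Ai(\omega(\eta-z))}{\Ai'(-\omega z)},\qquad J(z)=\int_0^\infty g(\eta)\,d\eta.
\end{equation}
By the facts recalled in the Appendix, the denominator does not vanish, and $g$ and $g'$ decay faster than exponentially, uniformly for $z\in\Omega$. Since $\omega^3=i$, we have $g''=i(\eta-z)g$ and $g'(0)=i$. Our approximate mode is
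\[
\Xi_0=(G_0,q_0),\qquad G_0(Y)=\delta^{-1}g(Y/\delta),\qquad q_0=\CN\CM G_0.
\]
It depends holomorphically on $z$. From $i\delta^3G_0''=-(Y-\delta z)G_0$ and $i\delta^3G_0'(0)=-\delta$ we get
\begin{equation}\label{G0}
a(G_0,\chi)=-\delta\bar\chi(0)+\int(U-Y)G_0\bar\chi\qquad\text{for all }\chi\in H^1.
\end{equation}

\subsection{Wall pressure}
Let $w=(1-U)^2/U'$. Then $0<w\lesssim e^{-s_0Y}$ and $|w-1|\lesssim Y$. The kernel of $\CM$ is nonnegative, and two applications of Fubini's theorem give, for $G\in L^2$,
\begin{equation}\label{M}
\int\CM G=\int2(1-U)\CS G=\int wG,\qquad \|\CM G\|_{L^1}\le\int w|G|.
\end{equation}

\begin{lemma}\label{wall}
We have $q_0(0)=\delta\big(kJ(z)+O(\delta)\big)$.
\end{lemma}

\begin{proof}
Since $|\CS G_0|\lesssim\|G_0\|_{L^1}\lesssim1$, we have $|\CM G_0|\lesssim YU'$. Using $|e^{-\beta Y}-1|\le\beta Y$ and \eqref{M}, we find
\[
\int e^{-\beta Y}\CM G_0=\int wG_0+O(\delta)=\int_0^\infty w(\delta\eta)g(\eta)\,d\eta+O(\delta)=J(z)+O(\delta).
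\]
The claim follows from \eqref{trace}.
\end{proof}

\subsection{Approximate dispersion relation}
In view of Lemma \ref{wall}, the condition $F(0)=\delta$ should be close to $kJ(z)=1$. To study this equation, set
\begin{equation}\label{disk}
z_k=k+e^{i\pi/4}k^{-1/2},\qquad D_k=\big\{z\in\mathbb C:|z-z_k|\le\tfrac12k^{-1/2}\big\}.
\end{equation}
Note that
\begin{equation}\label{imz}
\tfrac15<\tfrac1{\sqrt2}-\tfrac12\le k^{1/2}\im z\le\tfrac1{\sqrt2}+\tfrac12<\tfrac54\qquad\text{for }z\in D_k.
\end{equation}

\begin{proposition}\label{disp}
There is an absolute constant $k_0>1$ such that, for $k\ge k_0$ and $z\in D_k$,
\[
\big|z\big(1-kJ(z)\big)-(z-z_k)\big|\le\tfrac14k^{-1/2}.
\]
\end{proposition}

\begin{proof}
All constants in this proof are absolute. On $D_k$ we have $z=k(1+O(k^{-3/2}))$. For large $k$, Lemma \ref{airy} then gives $zJ(z)=1+e^{i\pi/4}k^{-3/2}+O(k^{-3})$. Therefore $z-kzJ(z)=z-z_k+O(k^{-2})$.
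\end{proof}

\section{Solvability of the coupled system}\label{s4}

We equip $H^1$ with the two norms
\[
\|G\|_A^2=\int\big((U+\delta)|G|^2+\delta^3|G'|^2\big),\qquad
\|q\|_N^2=\int\big(\delta^{-1}|q|^2+\delta^{-3}|q'|^2\big),
\]
and write $\|\Xi\|=\|G\|_A+\|q\|_N$ and $L=|\log\delta|^{1/2}$. The aim of this section is the following result.

\begin{proposition}\label{solve}
For sufficiently small $\vep$ and every $z\in\Omega$, the system \eqref{S1}--\eqref{S2} has a unique solution $\Xi\in H^1\times H^1$. The function $\CF(z):=F(0)/\delta$ is holomorphic in $\Omega$, and
\begin{equation}\label{conv}
|\CF(z)-kJ(z)|\lesssim\delta^{1/2}L.
\end{equation}
\end{proposition}

\subsection{The two scalar problems}
The definitions of the norms and the inequality $\|q\|_{L^\infty}^2\le2\|q\|_{L^2}\|q'\|_{L^2}$ give
\begin{equation}\label{basic}
\begin{gathered}
\|G\|_{L^2}\le\delta^{-1/2}\|G\|_A,\qquad \|G'\|_{L^2}\le\delta^{-3/2}\|G\|_A,\\
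\|q\|_{L^2}\le\delta^{1/2}\|q\|_N,\qquad \|q'\|_{L^2}\le\delta^{3/2}\|q\|_N,\qquad \|q\|_{L^\infty}\lesssim\delta\|q\|_N.
\end{gathered}
\end{equation}
Since $U\gtrsim1$ on $(1,\infty)$, it follows that
\begin{equation}\label{pair}
\begin{aligned}
\int(|q|+|q'|)|\chi|&\lesssim\|q\|_{L^\infty}\|\chi\|_{L^2(0,1)}+\|q\|_{L^2}\|\chi\|_{L^2(1,\infty)}+\|q'\|_{L^2}\|\chi\|_{L^2}\\
&\lesssim\delta^{1/2}\|q\|_N\|\chi\|_A.
\end{aligned}
\end{equation}

\begin{lemma}[Airy problem]\label{LA}
Let $\ell$ be an antilinear functional on $H^1$ with $|\ell(\chi)|\le C_\ell\|\chi\|_A$. Then there is a unique $G\in H^1$ with $a(G,\cdot)=\ell$, and $\|G\|_A\lesssim C_\ell$. The operator $\ell\mapsto G$ is holomorphic in $z$.
\end{lemma}

\begin{proof}
Clearly $|a(G,\chi)|\lesssim\|G\|_A\|\chi\|_A$. Fix $\mu\ge1$ such that $\mu\im z-\re z\ge1$ on $\Omega$. Then
\[
\re\big[(1+i\mu)a(G,G)\big]=\int\Big(\big(U+\delta(\mu\im z-\re z)\big)|G|^2+\mu\delta^3|G'|^2\Big)\ge\|G\|_A^2,
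\]
and the Lax--Milgram lemma applies. The inverse is holomorphic because $a$ is affine in $z$.
\end{proof}

\begin{lemma}[Pressure problem]\label{LN}
For $h\in L^2$ and $G\in H^1$,
\[
\|\CN h\|_N\lesssim\min\big\{\delta^{-1/2}\|h\|_{L^2},\,\|h\|_{L^1}\big\},\qquad
\|\CN\CM G\|_N\lesssim\int w|G|\lesssim L\|G\|_A.
\]
\end{lemma}

\begin{proof}
For $q=\CN h$, the energy identity and \eqref{basic} give
\[
\delta^3\|q\|_N^2\lesssim\int\big(|q'|^2+\beta^2|q|^2\big)=\alpha^2\int h\bar q
\lesssim\delta^2\min\big\{\delta^{1/2}\|h\|_{L^2},\,\delta\|h\|_{L^1}\big\}\|q\|_N.
\]
This is the first bound. The second follows from it, \eqref{M} and the Cauchy--Schwarz inequality, since $\int w^2/(U+\delta)\lesssim|\log\delta|$.
\end{proof}

\subsection{Estimates on the coupling terms}

\begin{lemma}\label{small}
For all $\Xi\in H^1\times H^1$ and $\chi\in H^1$,
\[
\|F-q\|_N\lesssim\delta^2\|\Xi\|,\qquad
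|R(\Xi,\chi)|\lesssim\delta^{1/2}\|\Xi\|\,\|\chi\|_A,\qquad
\|\CN f(\Xi)\|_N\lesssim\delta\|\Xi\|.
\]
\end{lemma}

\begin{proof}
We may assume $\|\Xi\|=1$. By \eqref{S} and \eqref{basic},
\begin{equation}\label{u}
\|u\|_{H^1}+\|u''-G'\|_{L^2}\lesssim\delta^{-1/2},\qquad
\|u''\|_{L^2}\lesssim\delta^{-3/2},\qquad \|q\|_{H^1}\lesssim\delta^{1/2}.
\end{equation}
The functions $W$ and $U''$ are bounded together with their first derivatives, and $\alpha\nu\approx\delta^5$. So \eqref{def} gives $\|p-q\|_{H^1}\lesssim\delta^{9/2}$ and $\|F-p\|_{H^1}\lesssim\delta^3\|p\|_{H^1}\lesssim\delta^{7/2}$. As $\|\cdot\|_N\le\delta^{-3/2}\|\cdot\|_{H^1}$, we conclude that
\begin{equation}\label{pF}
\|p-q\|_N+\|F-q\|_N\lesssim\delta^2,\qquad \|p\|_N+\|F\|_N\lesssim1.
\end{equation}

By \eqref{u} and \eqref{basic}, the first term of $R$ is at most a constant times
\[
\delta^3\big(\delta^{-1/2}\delta^{-3/2}+\delta^{-3/2}\delta^{-1/2}\big)\|\chi\|_A=2\delta\|\chi\|_A.
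\]
The second term is $O(\delta^{1/2}\|\chi\|_A)$, by \eqref{pair} applied to $F$ and $p$.

Finally, $YU'$ and $1-U^2$ are integrable, and $|VW-U^2|\lesssim\delta$. Hence \eqref{basic}, \eqref{u} and \eqref{pF} give
\[
\|f_1\|_{L^1}\lesssim\|p\|_{L^\infty}\lesssim\delta,\qquad
\|f_2\|_{L^2}\lesssim\delta^3\delta^{-3/2}+\delta^{5/2}+\delta\,\delta^{1/2}\lesssim\delta^{3/2}.
\]
Applying Lemma \ref{LN} to $f_1$ and $f_2$ separately yields the last bound.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Proposition \ref{solve}]
Use Lemma \ref{LA} to define $G_1\in H^1$ and a linear map $T_1:H^1\times H^1\to H^1$ by
\[
a(G_1,\chi)=\int(Y-U)G_0\bar\chi,\qquad a(T_1\Xi,\chi)=R(\Xi,\chi)\qquad\text{for all }\chi\in H^1.
\]
By \eqref{G0}, equation \eqref{S1} is equivalent to $G=G_0+G_1+T_1\Xi$. Substituting this into the term $\CM G$ of \eqref{S2}, we see that the system is equivalent to
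\begin{equation}\label{fix}
\Xi=\Xi_0+\Xi_1+T\Xi,
\end{equation}
where
\[
\Xi_1=(G_1,\CN\CM G_1),\qquad T\Xi=\big(T_1\Xi,\ \CN\CM T_1\Xi+\CN f(\Xi)\big).
\]
The change of variable $Y=\delta\eta$ gives $\|G_0\|_A+\|G_0\|_{L^1}\lesssim1$ and $\|Y^2G_0\|_{L^2}\lesssim\delta^{3/2}$. The last bound, with \eqref{basic} and Lemma \ref{LA}, implies $\|G_1\|_A\lesssim\delta$. Lemmas \ref{LA}--\ref{small} now show that
\[
\|\Xi_0\|\lesssim1,\qquad \|\Xi_1\|\lesssim\delta L,\qquad \|T\|\lesssim\delta^{1/2}L.
\]
For small $\vep$ we have $\|T\|\le\frac12$. So \eqref{fix} has the unique solution $\Xi=\sum_{j\ge0}T^j(\Xi_0+\Xi_1)$, and
\[
\|\Xi\|\lesssim1,\qquad \|\Xi-\Xi_0\|\lesssim\delta^{1/2}L.
\]
Since $\Xi_0$, $\Xi_1$, $T$ and the map $\Xi\mapsto F(0)$ are holomorphic in $z$, so is $\CF$. Finally, by \eqref{basic} and Lemma \ref{small},
\[
|F(0)-q_0(0)|\lesssim\delta\big(\|F-q\|_N+\|q-q_0\|_N\big)\lesssim\delta^{3/2}L.
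\]
Together with Lemma \ref{wall}, this proves \eqref{conv}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Let $K_0=k_0^{3/4}$, with $k_0$ from Proposition \ref{disp}, and fix any $K_1\ge K_0$. For $K\in[K_0,K_1]$, the number $k$ in \eqref{par} lies in a compact subset of $[k_0,\infty)$. By \eqref{imz}, we can therefore choose one set $\Omega$ that contains all the corresponding disks $D_k$.

Propositions \ref{disp} and \ref{solve} show that, for $\vep$ small uniformly in such $K$ and for $z\in\pa D_k$,
\[
\big|z\big(1-\CF(z)\big)-(z-z_k)\big|\le\tfrac14k^{-1/2}+O(\delta^{1/2}L)<\tfrac12k^{-1/2}=|z-z_k|.
\]
By Rouch\'e's theorem, $z(1-\CF(z))$ has a zero $z_\vep\in D_k$. Since $z_\vep\ne0$, we have $\CF(z_\vep)=1$, that is, $F(0)=\delta$. Proposition \ref{reduce} then gives a nonzero solution of \eqref{sys} in the required space, with $c_\vep=\delta z_\vep-i\alpha\nu$.

It remains to compute the growth rate. By \eqref{par},
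\[
\alpha\im c_\vep=\alpha\delta\im z_\vep-\alpha^2\nu=(1-m^2)^{1/4}\vep^{1/4}\,k^{1/2}\im z_\vep-K^2\vep^{3/4}.
\]
For small $\vep$, the bounds \eqref{rate} follow from \eqref{imz}. \qed

\section{Appendix}

The Airy function is entire and satisfies $\Ai''(\xi)=\xi\Ai(\xi)$. We use two classical facts \cite[\S9.7(ii), \S9.9(i)]{DLMF}. First, all zeros of $\Ai$ and $\Ai'$ are real and negative. Second, as $\xi\to\infty$ in $|\arg\xi|\le\frac{11\pi}{12}$,
\begin{equation}\label{asy}
\Ai(\xi)=\frac{e^{-\frac23\xi^{3/2}}}{2\sqrt\pi\,\xi^{1/4}}\big(1+O(|\xi|^{-3/2})\big),\qquad
\frac{\Ai'(\xi)}{\Ai(\xi)}=-\xi^{1/2}\big(1+O(|\xi|^{-3/2})\big).
\end{equation}
If $\im z>0$, then $\arg(-\omega z)\in(-\frac{5\pi}6,\frac\pi6)$, so $\Ai'(-\omega z)\ne0$. Also, $\arg(\omega(\eta-z))\to\frac\pi6$ as $\eta\to\infty$, so \eqref{asy} gives the decay of $g$ and $g'$ used in Section \ref{s3}.

\begin{lemma}\label{airy}
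As $|z|\to\infty$ with $0<\arg z\le\frac\pi{12}$, we have, with an absolute constant,
\[
zJ(z)=1+e^{i\pi/4}z^{-3/2}+O(|z|^{-3}).
\]
\end{lemma}

\begin{proof}
Let $\zeta=-\omega z=e^{-5\pi i/6}z$. Since $\Ai$ decays faster than exponentially in $|\arg\xi|\le\frac\pi4$, we may rotate the path of integration in \eqref{g} to obtain
\[
zJ(z)=-\frac{\zeta I}{\Ai'(\zeta)},\qquad I=\int_\Gamma\Ai(\xi)\,d\xi,\qquad \Gamma=\{\zeta+r:r\ge0\}.
\]
On $\Gamma$ we have $-\frac{5\pi}6\le\arg\xi<0$ and $|\xi|\ge|\im\zeta|\ge\frac12|\zeta|$. By \eqref{asy}, there is an absolute $\gamma>0$ such that $\re(\Ai'/\Ai)\le-\gamma|\zeta|^{1/2}$ on $\Gamma$ for large $|\zeta|$. Hence
\[
|\Ai(\zeta+r)|\le|\Ai(\zeta)|\,e^{-\gamma|\zeta|^{1/2}r}.
\]
Writing $\Ai=\Ai''/\xi$ and integrating by parts twice, we get
\[
I=-\frac{\Ai'(\zeta)}{\zeta}-\frac{\Ai(\zeta)}{\zeta^2}+2\int_\Gamma\frac{\Ai(\xi)}{\xi^3}\,d\xi
=-\frac{\Ai'(\zeta)}{\zeta}-\frac{\Ai(\zeta)}{\zeta^2}\big(1+O(|\zeta|^{-3/2})\big).
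\]
By \eqref{asy} again, $zJ(z)=1-\zeta^{-3/2}+O(|\zeta|^{-3})$. Since $-\zeta^{-3/2}=e^{i\pi/4}z^{-3/2}$, the lemma follows.
\end{proof}

\end{document}
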